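\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cD}{\overline{\mathbb D}}

\title[From scalar to normal perturbations]{From scalar to normal perturbations of homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\theta$ be a continuous unital homomorphism from an operator algebra to $B(\H)$, and let $\beta$ be a continuous linear map whose values are normal operators. We find the best possible bound for $\|\theta\|_{cb}$ in terms of $\rho=\|\theta+\beta\|_{cb}$, for every $\rho$. When $\rho\ge2$, it is $\rho+\sqrt{2\rho(\rho+1)}$. A second bound, which involves the dimension of the $C^*$-algebra generated by the values of $\beta$, contains the theorem of Hartz and McCarthy on scalar-valued $\beta$. We deduce an Okubo--Ando theorem for dilations with normal error terms.
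\end{abstract}

\maketitle

\section{Introduction}

Many estimates for a functional calculus $\theta$ start from a bound on $\theta+\beta$, where $\beta$ is a correction term about which little is known. In the work of Crouzeix and Palencia on the numerical range \cite{CP17,RS18}, and in its abstract form due to Clou\^atre, Ostermann and Ransford \cite{COR23}, the correction is $\beta(a)=\theta(\alpha(a))^*$ with $\alpha$ antilinear. Crouzeix's conjecture has now been proved \cite{Jin26,LS26}, as have its complete version \cite{OAI26} and the scalar conjecture of Clou\^atre, Ostermann and Ransford \cite{BOV26}. \AA hag, Czy\.z and Virtanen \cite{ACV26} showed that the complete form of the last conjecture fails for general operator algebras, and proved it in several special cases.

For scalar-valued corrections, there is a sharp inequality that holds for all operator algebras and all matrix sizes. It is due to Hartz and McCarthy, and for $n=1$ it goes back to \cite[Theorem 4.1]{COR23}. Our notation is explained in Section \ref{sec:def}.

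\begin{theorem}[{\cite[Theorem 1.2]{HM26}}]
\label{thm:HM}
If $\theta:\A\to B(\H)$ is a continuous unital homomorphism on a unital operator algebra and $\beta:\A\to\C I$ is continuous and linear, then $\|\theta^{(n)}\|\le\max(1,\|\theta^{(n)}+\beta^{(n)}\|)$ for every $n$.
\end{theorem}

In this note we replace $\C I$ by an arbitrary commutative $C^*$-algebra of operators on $\H$. No relation between this algebra and the range of $\theta$ is assumed, and neither is any bound on $\|\beta\|$. Put $K(\rho)=\rho+b(\rho)$, where
\[
 b(\rho)=
 \begin{cases}
 \displaystyle\max_{0\le s\le1}\Big(\sqrt{1+\rho^2s}+\rho\sqrt{1-s^2}\Big) & \text{if } 0\le\rho\le2,\\[2mm]
 \sqrt{2\rho(\rho+1)} & \text{if } \rho\ge2.
 \end{cases}
\]
The two formulas agree at $\rho=2$, where the maximum occurs at $s=1/2$ and $K(2)=2+2\sqrt3$. The function $K$ is continuous and increasing, and
\[
 1+2\rho<K(\rho)\le 1+(1+\sqrt2)\rho\qquad(\rho>0).
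\]

\begin{theorem}
\label{thm:main}
Let $\A$ be a unital operator algebra and $\theta:\A\to B(\H)$ a continuous unital homomorphism. Let $\beta$ be a continuous linear map from $\A$ into a commutative $C^*$-algebra $\N$ with $I\in\N\subset B(\H)$. Let $n\in\mathbb N$ and $\rho=\|\theta^{(n)}+\beta^{(n)}\|$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\|\theta^{(n)}\|\le K(\rho)$.
\item If $\dim\N=k<\infty$ and $c_k=\sqrt{2-2/k}$, then
\[
 \|\theta^{(n)}\|\le\max\big(1,\ \rho+c_k(\rho+2)\big).
\]
\item If $\dim\N=2$, then $\|\theta^{(n)}\|\le\rho+\sqrt{1+\rho^2}$.
\item If $n=1$, then $\|\theta\|\le1+2\rho$.
\end{enumerate}
\end{theorem}

Since $c_1=0$, Theorem \ref{thm:HM} is the case $k=1$ of (ii). An algebra $\N$ as in the theorem exists exactly when every $\beta(a)$ is normal. Indeed, in that case polarization shows that $\beta(a)$ commutes with $\beta(a')^*$ for all $a,a'$, and Fuglede's theorem applies.

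Our second result says that these bounds are optimal, and that commutativity cannot be dropped.

\begin{theorem}
\label{thm:sharp}
Let $\rho>0$, and consider all $\A,\theta,\beta,\N$ as in Theorem \ref{thm:main} with $\|\theta+\beta\|_{cb}\le\rho$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The supremum of $\|\theta\|_{cb}$ is $K(\rho)$, even if $\A$ is required to be a uniform algebra.
\item If there is a Hermitian conference matrix of order $k$, then there is an example with $\dim\N=k$ and $\|\theta\|_{cb}\ge(1+c_k)\rho$.
\item There is an example with $\dim\N=2$ and $\|\theta\|=\rho+\sqrt{1+\rho^2}$.
\item There is an example with $\|\theta\|=1+2\rho$.
\end{enumerate}
If $\N$ is instead any noncommutative $C^*$-algebra with $I\in\N\subset B(\H)$, then $\|\theta\|$ can be arbitrarily large while $\theta+\beta=0$.
\end{theorem}

Thus the best bounds for $\|\theta\|$ and for $\|\theta\|_{cb}$, which coincide for scalar-valued $\beta$, differ for every $\rho>0$ once normal values are allowed. For fixed $k\ge3$, we obtain only the optimal coefficient of $\rho$, and only for the values of $k$ in (ii). We do not determine the best bound for a fixed $n\ge2$.

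Operators that commute with everything in sight may be added at no cost.

\begin{corollary}
\label{cor:commutant}
Let $\B$ be the $C^*$-algebra generated by $\theta(\A)$ and $\N$. Theorem \ref{thm:main} remains true if $\beta$ takes its values in the closed linear span of $\{NR: N\in\N,\ R\in\B'\}$. In particular, the inequality of Theorem \ref{thm:HM} holds whenever the values of $\beta$ commute with $\theta(\A)$ and with $\theta(\A)^*$.
\end{corollary}

Hartz and McCarthy used Theorem \ref{thm:HM} to reprove the theorem of Okubo and Ando \cite{OA75}: if $\rho\ge1$ and $T^j=\rho P_\H U^j|_\H$ for some unitary $U$ and all $j\ge1$, then $T$ is similar to a contraction, with condition number at most $\rho$. Theorem \ref{thm:main} allows an error in every power.

\begin{theorem}
\label{thm:OA}
Let $T\in B(\H)$ have spectrum in $\cD$. Let $U\in B(\K)$ be unitary, let $V,W\in B(\H,\K)$, and put $\rho=\|V\|\|W\|$. Suppose that
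\[
 E_j=V^*U^jW-T^j\qquad(j\ge0)
\]
are commuting normal operators. Then there is an invertible $S$ with $\|S^{-1}TS\|\le1$ and $\|S\|\|S^{-1}\|\le K(\rho)$. If $I$ and the $E_j$ generate a $C^*$-algebra of finite dimension $k$, one can also arrange that $\|S\|\|S^{-1}\|\le\max(1,\rho+c_k(\rho+2))$.
\end{theorem}

The Okubo--Ando theorem is the case $E_0=(\rho-1)I$ and $E_j=0$ for $j\ge1$. Example (iv) of Theorem \ref{thm:sharp} shows that $K(\rho)$ cannot be replaced here by anything less than $1+2\rho$. We do not know the best constant in Theorem \ref{thm:OA}.

\section{Definitions}
\label{sec:def}

A unital operator algebra is a subalgebra $\A$ of some $B(\K)$ that contains the identity. It need not be closed or self-adjoint. We norm $M_n(\A)$ as a subalgebra of $B(\C^n\otimes\K)$. Inner products are linear in the first variable, and $yx^*$ denotes the operator $v\mapsto\langle v,x\rangle y$. For a function $f$ on the closed unit disk $\cD$, we write $\|f\|$ for its supremum norm.

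\begin{definition}
For a linear map $\phi:\A\to B(\H)$, the map $\phi^{(n)}:M_n(\A)\to B(\C^n\otimes\H)$ sends $[a_{ij}]$ to $[\phi(a_{ij})]$, and $\|\phi\|_{cb}=\sup_n\|\phi^{(n)}\|$.
\end{definition}

If the range of $\phi$ lies in a commutative $C^*$-algebra, then $\|\phi\|_{cb}=\|\phi\|$; see \cite[Theorem 3.9]{Paulsen02}. This applies in particular to linear functionals.

\begin{definition}
A \emph{Hermitian conference matrix} of order $k\ge2$ is a Hermitian matrix $\Gamma\in M_k(\C)$ with zero diagonal and unimodular off-diagonal entries such that $\Gamma^2=(k-1)I$.
\end{definition}

These matrices correspond to equiangular tight frames of $k$ vectors in $\C^{k/2}$. By Paley's construction \cite{Paley33}, they exist whenever $k-1$ is an odd prime power. See \cite{IJM24} for further examples and for the conjecture that every even $k$ occurs.

\section{Proof of the applications}

We first derive Theorem \ref{thm:OA} and Corollary \ref{cor:commutant} from the results of Section \ref{sec:main}.

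\begin{proof}[Proof of Theorem \ref{thm:OA}]
Give $\A=\C[z]$ the supremum norm on $\cD$. Let $\theta(f)=f(T)$, and define $\beta$ linearly by $\beta(z^j)=E_j$. By Fuglede's theorem, $\beta$ takes values in a commutative $C^*$-algebra. Since $(\theta+\beta)(f)=V^*f(U)W$, we have $\|\theta+\beta\|_{cb}\le\rho$. The spectral mapping theorem and Lemma \ref{lem:beta} below show that $\beta$, and hence $\theta$, is continuous. So Theorem \ref{thm:main} gives the stated bounds for $\|\theta\|_{cb}$. By Paulsen's theorem \cite[Theorem 9.1]{Paulsen02}, there is an invertible $S$ with $\|S\|\|S^{-1}\|=\|\theta\|_{cb}$ such that $S^{-1}\theta(\cdot)S$ is completely contractive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:commutant}]
Let $\pi$ be an irreducible representation of $\B$. By Arveson's theorem, $\pi$ extends to a unital completely positive map $\Psi$ on $B(\H)$, and $\Psi$ is a $\B$-bimodule map \cite[Theorems 7.5 and 3.18]{Paulsen02}. For $R\in\B'$, the operator $\Psi(R)$ commutes with $\pi(\B)$, so it is scalar. Therefore $\Psi\circ\beta$ takes values in $\pi(\N)$. Apply Theorem \ref{thm:main} to $\pi\circ\theta$ and $\Psi\circ\beta$, noting that neither $\rho$ nor $\dim\N$ has increased. Now take the supremum over $\pi$.
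\end{proof}

\section{Proof of main result}
\label{sec:main}

For part (i), the task is to bound $\|\beta\|$ in terms of $\rho$. A joint eigenvector for $\N$ is almost an eigenvector of both $\theta(a)$ and $\theta(a)^*$. The following lemma says how far outside the disk the corresponding approximate eigenvalue can lie.

\begin{lemma}
\label{lem:eigen}
Let $T\in B(\H)$ have spectrum in $\cD$, let $e$ be a unit vector, and let $\rho\ge0$. Suppose that for each $f\in\C[z]$ there is $\lambda_f\in\C$ such that
\[
 \|f(T)e-\lambda_fe\|\le\rho\|f\|
 \quad\text{and}\quad
 \|f(T)^*e-\overline{\lambda_f}\,e\|\le\rho\|f\|.
\]
Then $|\lambda_z|\le b(\rho)$.
\end{lemma}

\begin{proof}
After multiplying $T$ by a unimodular scalar, we may assume that $r=\langle Te,e\rangle\ge0$. Let $t=|\lambda_z-r|$, $\tau=\sqrt{\rho^2-t^2}$ and $v=Te-re$. Then $v\perp e$, and by Pythagoras' theorem $\|v\|\le\tau$ and $\|T^*e-re\|\le\tau$. It suffices to show that $r+t\le b(\rho)$. This is clear if $r\le1$, since $1+\rho\le b(\rho)$. So assume that $r>1$.

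For $f$ holomorphic near $\cD$, define $\ell(f)=\langle f(T)v,e\rangle$. For a polynomial $f$, we have $\ell(f)=\langle v,f(T)^*e-\overline{\lambda_f}\,e\rangle$. Approximating by Taylor polynomials, we obtain
\begin{equation}
\label{eq:ell}
 |\ell(f)|\le\rho\tau\|f\|,\qquad \ell(1)=0,\qquad|\ell(z)|\le\tau^2 .
\end{equation}
Moreover, $(r-T)^{-1}v=-e$, so $g(z)=1/(r-z)$ satisfies $\ell(g)=-1$. Now
\[
 (r^2-1)g(z)=r+\frac{rz-1}{r-z},
\]
and the last fraction is unimodular on the unit circle. Hence
\begin{equation}
\label{eq:first}
 r^2-1\le\rho\tau .
\end{equation}
Writing $\tau=\rho s$, we get $r+t\le\sqrt{1+\rho^2s}+\rho\sqrt{1-s^2}$. This proves the lemma for $\rho\le2$.

Let $\rho\ge2$ and $b=\sqrt{2\rho(\rho+1)}$. For $q\ge2$, put $r_q=\sqrt{q(q+1)/2}$. We claim that if $r_q\le b$ and $0\le u\le\rho$, then
\begin{equation}
\label{eq:claim}
 u^2\ge\frac{q^2}2-\frac{\rho^2}{2q}
 \quad\Longrightarrow\quad
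 r_q+\sqrt{\rho^2-u^2}\le b .
\end{equation}
Indeed, $2br_q\le\rho(q+1)+q(\rho+1)$ by the inequality between the arithmetic and geometric means, and therefore
\[
 (b-r_q)^2-(\rho^2-u^2)\ge(\rho-q)^2\Big(1-\frac1{2q}\Big)\ge0 .
\]

Suppose first that $r\le\sqrt3=r_2$. By \eqref{eq:first},
\[
 r+t\le G(r):=r+\sqrt{\rho^2-(r^2-1)^2/\rho^2}.
\]
On $[1,\sqrt3]$, we have
\[
 G'(r)=1-\frac{2r(r^2-1)}{\rho\sqrt{\rho^4-(r^2-1)^2}}\ge1-\frac{4\sqrt3}{2\sqrt{12}}=0 .
\]
Thus $r+t\le G(\sqrt3)$, and $G(\sqrt3)\le b$ by \eqref{eq:claim} with $q=2$ and $u=2/\rho$.

Suppose next that $r>\sqrt3$, so that $r=r_q$ for some $q>2$. By \eqref{eq:first}, $r^2\le1+\rho^2\le b^2$. Put
\[
 \xi=\frac rq,\qquad \nu=\frac2{q^2(q-1)},\qquad h(z)=\frac{(q-2)z^2+2\xi z-1}{r-z}.
\]
Using $r^2=q(q+1)/2$, one checks by expanding that
\[
 g(z)=\frac{1+\nu}r+\nu(q-2)z+\nu h(z),
\]
and that for $|z|=1$,
\[
 \frac{2(q-1)}q|r-z|^2-|(q-2)z^2+2\xi z-1|^2=4(q-2)(\Re z-\xi)^2 .
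\]
The second identity gives $\|h\|^2\le2(q-1)/q$. Applying $\ell$ to the first and using \eqref{eq:ell}, we find
\[
 \frac{q^2(q-1)}2\le(q-2)\tau^2+\sqrt{\frac{2(q-1)}q}\,\rho\tau
 \le(q-1)\tau^2+\frac{q-1}{2q}\rho^2 .
\]
So \eqref{eq:claim} applies with $u=\tau$, and $r+t\le b$.
\end{proof}

In the next lemma, $\theta$ and $\beta$ are not assumed to be continuous.

\begin{lemma}
\label{lem:beta}
Let $\theta:\A\to B(\H)$ be a unital homomorphism such that $\theta(a)$ has spectrum in $\cD$ whenever $\|a\|\le1$. Let $\beta$ be a linear map from $\A$ into a commutative $C^*$-algebra $\N$ with $I\in\N\subset B(\H)$. If $\|\theta+\beta\|\le\rho$, then $\|\beta\|\le b(\rho)$.
\end{lemma}

\begin{proof}
Let $\|a\|\le1$ and let $\chi$ be a character of $\N$. Extend $\chi$ to a state of $B(\H)$, and let $\pi$ be the associated GNS representation, with cyclic unit vector $e$. Then $\pi(N)e=\chi(N)e$ for all $N\in\N$. By von Neumann's inequality, $\|f(a)\|\le\|f\|$ for $f\in\C[z]$. Hence Lemma \ref{lem:eigen} applies to $T=\pi(\theta(a))$ with $\lambda_f=-\chi(\beta(f(a)))$, and gives $|\chi(\beta(a))|\le b(\rho)$.
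\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(i)}]
If $\|a\|\le1$, then $\theta(a)$ is power bounded, so its spectrum lies in $\cD$. Since $\|\theta+\beta\|\le\rho$, Lemma \ref{lem:beta} yields $\|\beta^{(n)}\|=\|\beta\|\le b(\rho)$. Thus $\|\theta^{(n)}\|\le\rho+b(\rho)$.
\end{proof}

For the remaining parts, we work with extremal vectors. Let $C=\|\theta^{(n)}\|$; we may assume that $C>1$ and that $\A$ is closed. Replace $\A$ and $\H$ by their ultrapowers along a free ultrafilter on $\mathbb N$. This changes neither $C$ nor $\rho$. The values of $\beta$ remain normal, and they lie in a copy of $\N$ if $\N$ is finite dimensional. There are now $F\in M_n(\A)$ with $\|F\|\le1$ and unit vectors $x,y\in\C^n\otimes\H$ such that $Z=\theta^{(n)}(F)$ satisfies
\begin{equation}
\label{eq:extremal}
 Zx=Cy,\qquad Z^*y=Cx .
\end{equation}
We identify $A\in M_n(\C)$ with $A\otimes I$, and $Q\in B(\H)$ with $I\otimes Q$.

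Part (a) of the next lemma is due to Hartz and McCarthy \cite[Lemma 4.1]{HM26}, who extended a variational argument from \cite{CGL18}. Part (b) is the estimate underlying \cite{CP17,RS18}. We include the short proofs.

\begin{lemma}
\label{lem:orth}
\textup{(a)} $\langle Ax,y\rangle=0$ for all $A\in M_n(\C)$.

\textup{(b)} $|\langle\theta^{(n)}(G)y,x\rangle|\le\|G\|/C$ for all $G\in M_n(\A)$.
\end{lemma}

\begin{proof}
By \eqref{eq:extremal}, $\langle\theta^{(n)}(FGF)x,y\rangle=C^2\langle\theta^{(n)}(G)y,x\rangle$, which gives (b). For $\|A\|<1$, the M\"obius transform
\[
 (I-AA^*)^{-1/2}(F+A)(I+A^*F)^{-1}(I-A^*A)^{1/2}
\]
lies in the closed unit ball of $M_n(\A)$; see \cite[Theorem 8.19]{IS85}. It equals $F+A-FA^*F+O(\|A\|^2)$. Since $F$ maximizes $\Re\langle\theta^{(n)}(\cdot)x,y\rangle$ on this ball, the first order term vanishes:
\[
 0=\Re\langle(A-ZA^*Z)x,y\rangle=(1-C^2)\Re\langle Ax,y\rangle .
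\]
This holds for all $A$, so (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(iv)}]
Here $n=1$, so $\beta(F)$ is normal. Hence
\[
 C=\|Z^*y\|\le\rho+\|\beta(F)^*y\|=\rho+\|\beta(F)y\|\le2\rho+\|Zy\| ,
\]
and $\|Zy\|=\|\theta(F^2)x\|/C\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(iii)}]
Write $\beta(a)=\chi(a)I+\phi(a)J$, where $\chi,\phi$ are continuous functionals and $J=J^*$. Let $B=\phi^{(n)}(F)$, so that $\|B\|\le\|\phi\|$. For $g$ in the unit ball of $\A$, apply Lemma \ref{lem:orth} with $G=B^*\otimes g$ to get
\[
 |\phi(g)|\,|\langle(B^*\otimes J)y,x\rangle|=|\langle\beta^{(n)}(G)y,x\rangle|\le(\rho+1/C)\|\phi\| .
\]
Taking the supremum over $g$ gives $|\langle(B\otimes J)x,y\rangle|\le\rho+1/C$; this is trivial if $\phi=0$. Using Lemma \ref{lem:orth} (a) again,
\[
 C=\langle Zx,y\rangle\le\rho+|\langle(B\otimes J)x,y\rangle|\le2\rho+1/C .
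\]
Hence $C\le\rho+\sqrt{1+\rho^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(ii)}]
If $k=1$, then $\langle\beta^{(n)}(F)x,y\rangle=0$ by Lemma \ref{lem:orth} (a), and so $C\le\rho$. The case $k=2$ follows from (iii). Let $k\ge3$, so that $c_k\ge1$, and put $\gamma=C-\rho$. We may assume that $\gamma>\rho$, and by (i) that $\rho>0$.

Let $Q_1,\dots,Q_k$ be the minimal projections of $\N$, and write
\[
 -\beta^{(n)}(F)=\sum_tN_t\otimes Q_t,\qquad L=Z+\beta^{(n)}(F),
\]
so that $\|L\|\le\rho$. Choose unitaries $A_t\in M_n(\C)$ such that $D_t=A_tN_t$ is positive, and set
\[
 y_t=A_ty,\qquad z_t=\tfrac12Q_t(x+y_t),\qquad z_t'=\tfrac12Q_t(x-y_t).
\]
Then $\sum_t(\|z_t\|^2+\|z_t'\|^2)=1$, and
\[
 \gamma\le\Re\langle(Z-L)x,y\rangle=\sum_t\big(\langle D_tz_t,z_t\rangle-\langle D_tz'_t,z'_t\rangle\big).
\]
Thus $M=\sum_t\|z_t\|^2$ and $d=M^{-1}\sum_t\langle D_tz_t,z_t\rangle$ satisfy
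\begin{equation}
\label{eq:Md}
 0<M\le1,\qquad Md\ge\gamma .
\end{equation}

Fix $t$, and let $Z_t=A_tZ=\theta^{(n)}(A_tF)$ and $L_t=A_tL$. Then $Z_tx=Cy_t$, $Z_t^*y_t=Cx$ and $\|Z_t^2\|\le C$. With $w=D_tz_t$, we have
\[
 L_tz_t=Z_tz_t-w,\qquad L_t^*z_t=Z_t^*z_t-w,
\]
and consequently
\[
 \langle L_tz_t,y_t\rangle+\langle L_t^*z_t,x\rangle=\langle(C-D_t)z_t,x+y_t\rangle=2\langle(C-D_t)z_t,z_t\rangle .
\]
Let $\lambda_t=\max(0,\langle(C-D_t)z_t,z_t\rangle)$ and $\alpha=\lambda_t/C$, so that $0\le\alpha\le\|z_t\|^2$. Define $p=Z_t(z_t-\alpha x)$ and $q=Z_t^*(z_t-\alpha y_t)$. On the one hand,
\begin{align*}
 \|p-w\|^2+\|q-w\|^2&=\|L_tz_t-\lambda_ty_t\|^2+\|L_t^*z_t-\lambda_tx\|^2\\
 &\le2\rho^2\|z_t\|^2-2\lambda_t^2 .
\end{align*}
On the other hand, the left-hand side equals $\|w\|^2+\|p+q-w\|^2-2\Re\langle p,q\rangle$, and
\begin{align*}
 2|\langle p,q\rangle|&\le\|Z_t^2\|\big(\|z_t-\alpha x\|^2+\|z_t-\alpha y_t\|^2\big)\\
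 &\le C\big(2\|z_t\|^2-4\alpha\|z_t\|^2+2\alpha^2\big)\le2C\|z_t\|^2 .
\end{align*}
Therefore $\|D_tz_t\|^2+2\lambda_t^2\le2(\rho^2+C)\|z_t\|^2$.

We now sum over $t$. By the Cauchy--Schwarz inequality, $\sum_t\|D_tz_t\|^2\ge Md^2$ and $\sum_t\lambda_t^2\ge M^2(C-d)_+^2/k$. Hence
\begin{equation}
\label{eq:summed}
 d^2+\frac2kM(C-d)_+^2\le2(\rho^2+C).
\end{equation}
By \eqref{eq:Md}, $\delta=d-\gamma\ge0$ and $M\ge\gamma/d\ge1-\delta/\rho$. As $C-d=\rho-\delta$, it follows that
\[
 M(C-d)_+^2\ge\rho^2(1-\delta/\rho)_+^3\ge\rho^2-3\rho\delta,
 \qquad d^2\ge\gamma^2+2\rho\delta .
\]
Since $k\ge3$, inequality \eqref{eq:summed} gives $\gamma^2\le c_k^2\rho^2+2C$. Substituting $C=\rho+\gamma$, we obtain
\[
 (\gamma-1)^2\le c_k^2\rho^2+2\rho+1\le(c_k\rho+1)^2 .
\]
Thus $C\le\rho+c_k\rho+2\le\rho+c_k(\rho+2)$.
\end{proof}

\section{Proof of optimality}

To prove Theorem \ref{thm:sharp} (i), we first show that Lemma \ref{lem:beta} is sharp, using $2\times2$ matrices. We then enlarge this example so that the inequality $\|\theta^{(n)}\|\le\rho+\|\beta\|$ is nearly an equality too.

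\begin{lemma}
\label{lem:two}
For every $\rho>0$, there are $T,U,D\in M_2(\C)$, with $U$ and $D$ unitary and $T$ similar to a unitary, such that $N_d=T^d-\rho DU^d$ is diagonal for all $d\ge0$ and $\|N_1\|\ge b(\rho)$.
\end{lemma}

\begin{proof}
We begin by finding $\varphi\in(0,\pi/2)$ and $\omega\in\C\setminus\{0\}$ with
\begin{equation}
\label{eq:cassini}
 |\omega^2-2\omega\cos\varphi+1|=\rho^2\sin^2\varphi,\qquad|\omega|+\rho\cos\varphi=b(\rho).
\end{equation}
If $\rho\ge2$, take $\cos2\varphi=1/\rho$ and $\omega=\rho\cos\varphi$.

If $\rho<2$, the maximum defining $b(\rho)$ occurs at an interior point $s=\sin\varphi$. With $r=\sqrt{1+\rho^2s}$, the derivative vanishes there, that is, $\rho\cos\varphi=2rs$. We have $\rho s\le1$. Otherwise $\rho^2-1>4r^2s^2>4(1+\rho)/\rho^2$, which forces $\rho>2$. Hence $(r^2-1)\cos\varphi=2rs\cdot\rho s\le2r\sin\varphi$, or equivalently $(r^2+1)\cos\varphi\le2r$. Choose $\psi$ with $2r\cos\psi=(r^2+1)\cos\varphi$, and let $\omega=re^{i\psi}$. Then
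\begin{align*}
 |\omega^2-2\omega\cos\varphi+1|^2&=\big((r^2+1)\cos\psi-2r\cos\varphi\big)^2+(r^2-1)^2\sin^2\psi\\
 &=(r^2-1)^2\sin^2\varphi ,
\end{align*}
and \eqref{eq:cassini} follows.

Let $d_1=-\omega/|\omega|$, and let $d_2$ be the unimodular number for which $\rho^2d_1d_2\sin^2\varphi=\omega^2-2\omega\cos\varphi+1$. Put $D=\operatorname{diag}(d_1,d_2)$ and
\[
 U=\begin{pmatrix}\cos\varphi&-\sin\varphi\\ \sin\varphi&\cos\varphi\end{pmatrix},\qquad
 T=\begin{pmatrix}\omega&-\rho d_1\sin\varphi\\ \rho d_2\sin\varphi&2\cos\varphi-\omega\end{pmatrix}.
\]
Both $T$ and $U$ have trace $2\cos\varphi$ and determinant $1$. So $T$ is similar to $U$, and $N_{d+2}=2\cos\varphi\,N_{d+1}-N_d$. The matrices $N_0$ and $N_1$ are diagonal, hence so are all $N_d$. The first entry of $N_1$ has modulus $|\omega|+\rho\cos\varphi$.
\end{proof}

Let $\PP_n$ be the algebra of polynomials in the entries of $X\in M_n(\C)$, with the supremum norm over $\{\|X\|\le1\}$. Its completion is a uniform algebra. For a polynomial $p$, possibly matrix-valued, let $p_d$ be its homogeneous part of degree $d$. Averaging over rotations shows that $\|p_d\|\le\|p\|$.

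Let $\mathbb S$ be the unit sphere of $\C^n$ with its invariant probability measure, and denote points of $\mathbb S\times\mathbb S$ by $(\eta,\xi)$. Let $\pi(p)$ be multiplication by $p(\eta\xi^*)$ on $L^2(\mathbb S\times\mathbb S)$. Let $P_\xi$ and $P_\eta$ be the projections onto the spans of $\xi_1,\dots,\xi_n$ and of $\eta_1,\dots,\eta_n$. They are mutually orthogonal; put $R=I-P_\xi-P_\eta$. Define
\begin{gather*}
 \pi'(p_0)=p_0I,\qquad \pi'(p_1)=R\pi(p_1)R+P_\eta\pi(p_1)P_\xi,\\
 \pi'(p_d)=R\pi(p_d)R\qquad(d\ge2).
\end{gather*}
We use the same symbols for the ampliations of these maps. The next lemma says that for large $n$, a nilpotent piece almost splits off from the commuting normal operators $\pi(p)$.

\begin{lemma}
\label{lem:split}
\textup{(a)} There are numbers $\varepsilon_n\to0$ such that for all $m$ and all $p\in M_m(\PP_n)$,
\[
 \sum_{d}\|\pi(p_d)-\pi'(p_d)\|\le\varepsilon_n\|p\| .
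\]

\textup{(b)} The map $\sigma(p)=p_0(P_\xi+P_\eta)+P_\eta\pi(p_1)P_\xi$ is completely contractive on $\PP_n$, and the matrix $[\sigma(X_{ij})]$ has norm $1$.
\end{lemma}

\begin{proof}
(a) Let $\Pi$ be the projection of $(\C^n)^{\otimes d}$ onto the symmetric tensors, and let $\nu_d=\binom{n+d-1}d$ be its rank. The representation $w\mapsto w^{\otimes d}$ of the unitary group $U(n)$ is irreducible on the range of $\Pi$, and this subrepresentation occurs only once. A scalar homogeneous polynomial of degree $d$ has the form $q(X)=\tr(AX^{\otimes d})$. Since $\int(\eta\eta^*)^{\otimes d}\,d\eta=\Pi/\nu_d$, the Schur orthogonality relations give
\[
 \iint|q(\eta\xi^*)|^2\,d\eta\,d\xi=\frac{\|\Pi A\Pi\|_2^2}{\nu_d^2}\le\frac1{\nu_d}\int_{U(n)}|q(w)|^2\,dw ,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Let $\|p\|\le1$. It follows that $\iint\|p_d(\eta\xi^*)u\|^2\le\|u\|^2/\nu_d$ for $u\in\C^m$, and the same holds for $p_d(\eta\xi^*)^*$. If $v=\sum_l\xi_lv_l$ or $v=\sum_l\eta_lv_l$ with $v_l\in\C^m$, then $\|v\|^2=\frac1n\sum_l\|v_l\|^2$. So the pointwise Cauchy--Schwarz inequality shows that the restrictions of $\pi(p_d)$ and $\pi(p_d)^*$ to the ranges of $P_\xi$ and $P_\eta$ have norm at most $\sqrt{n/\nu_d}$. For $d\ge2$, we have
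\[
 \pi(p_d)-\pi'(p_d)=\pi(p_d)P_\eta+\pi(p_d)P_\xi+P_\xi\pi(p_d)R+P_\eta\pi(p_d)R,
\]
and hence $\|\pi(p_d)-\pi'(p_d)\|\le4\sqrt{n/\nu_d}$.

For $d=1$, write $p_1(X)=\sum X_{ij}A_{ij}$. Integration over $U(n)$ gives $\sum A_{ij}^*A_{ij}\le n$ and $\sum A_{ij}A_{ij}^*\le n$. The fourth moments on the sphere are
\[
 \int\xi_i\xi_j\overline{\xi_l\xi_h}\,d\xi=\frac{\delta_{il}\delta_{jh}+\delta_{ih}\delta_{jl}}{n(n+1)} .
\]
It follows that each of the families $(\eta_i\eta_l)_{i,l}$ and $(\overline{\xi_j}\xi_l-\delta_{jl}/n)_{j,l}$ has a Gram matrix of norm at most $2/(n(n+1))$. If $v=\sum_l\eta_lv_l$, then $\pi(p_1)v=\sum\overline{\xi_j}\eta_i\eta_lA_{ij}v_l$, so
\[
 \|\pi(p_1)v\|^2\le\frac1n\cdot\frac2{n(n+1)}\sum_{i,j,l}\|A_{ij}v_l\|^2\le\frac2{n+1}\|v\|^2 .
\]
If $v=\sum_l\xi_lv_l$, then $(I-P_\eta)\pi(p_1)v=\sum\eta_i(\overline{\xi_j}\xi_l-\delta_{jl}/n)A_{ij}v_l$, and the same estimate holds for this vector. Taking adjoints interchanges the roles of $\xi$ and $\eta$. Thus each term in
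\[
 \pi(p_1)-\pi'(p_1)=\pi(p_1)P_\eta+(I-P_\eta)\pi(p_1)P_\xi+P_\xi\pi(p_1)R+P_\eta\pi(p_1)R
\]
has norm at most $\sqrt{2/(n+1)}$. We may therefore take
\[
 \varepsilon_n=4\sqrt{2/(n+1)}+4\sum_{d\ge2}\sqrt{n/\nu_d}\qquad(n\ge4).
\]
For each $d\ge2$, the ratio $n/\nu_d$ decreases to $0$ as $n\to\infty$, and the series converges for $n=4$. So $\varepsilon_n\to0$ by dominated convergence.

(b) In the orthonormal bases $(\sqrt n\,\xi_j)$ and $(\sqrt n\,\eta_i)$, the operator $P_\eta\pi(X_{ij})P_\xi$ is $e_{ij}/n$, and $\|\sum e_{ij}\otimes e_{ij}\|=n$. Define an isometry $V$ from the range of $P_\xi+P_\eta$ into $L^2(U(n),\C^n)$ by sending $\sqrt n\,\xi_j$ to the constant function $e_j$, and $\sqrt n\,\eta_i$ to the function $w\mapsto(w_{i1},\dots,w_{in})$. Invariance under $w\mapsto e^{it}w$ and the relations $\int w_{ij}\overline{w_{lh}}\,dw=\delta_{il}\delta_{jh}/n$ show that $\sigma(p)=V^*M_pV$, where $M_p$ is multiplication by $p$. So $\sigma$ is completely contractive.
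\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) The upper bound is Theorem \ref{thm:main} (i). For the lower bound, take $T,U,D,N_d$ from Lemma \ref{lem:two}. Choose a diagonal unitary $E$ with $E^*N_1\ge0$. Then $B=N_1+\rho E$ is invertible, and $\|B\|\ge K(\rho)$.

For a diagonalizable matrix $Y$ with unimodular eigenvalues $\zeta_i$ and spectral idempotents $Y_i$, let
\[
 \pi_Y(p)=\sum_d\pi(p_d)\otimes Y^d=\sum_i\pi\big(p(\zeta_i\,\cdot)\big)\otimes Y_i .
\]
This is a completely bounded unital homomorphism of $\PP_n$, and it is completely contractive if $Y$ is unitary. With $S=P_\eta\otimes BT^{-1}+(I-P_\eta)\otimes I$, define
\[
 \theta(p)=S\pi_T(p)S^{-1},\qquad
 \beta(p)=\rho(I\otimes D)\pi_U(p)-\pi_T(p)=-\sum_d\pi(p_d)\otimes N_d .
\]
The values of $\beta$ lie in the commutative $C^*$-algebra of diagonal $2\times2$ matrices over $L^\infty(\mathbb S\times\mathbb S)$. Both maps extend continuously to the completion of $\PP_n$. Since
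\[
 (P_\eta\otimes I)\,\theta(X_{ij})\,(P_\xi\otimes I)=\sigma(X_{ij})\otimes B
\]
and $[X_{ij}]$ has norm $1$ in $M_n(\PP_n)$, Lemma \ref{lem:split} (b) gives $\|\theta^{(n)}\|\ge\|B\|\ge K(\rho)$.

Now replace every $\pi(p_d)$ by $\pi'(p_d)$ in the formula for $\theta+\beta$. By Lemma \ref{lem:split} (a), this changes the map by at most $\kappa\varepsilon_n$ in completely bounded norm, where
\[
 \kappa=\sup_d\big(\|S\|\|S^{-1}\|\|T^d\|+\|N_d\|\big)<\infty
\]
does not depend on $n$. The resulting map is the orthogonal direct sum of
\[
 p\mapsto\rho\,(R\otimes D)\,\pi_U(p)\,(R\otimes I)
\]
and
\[
 p\mapsto\rho\,p_0(P_\xi+P_\eta)\otimes D+\rho\,P_\eta\pi(p_1)P_\xi\otimes E .
\]
The second summand equals
\[
 \rho\,(P_\eta\otimes E+P_\xi\otimes D)\,(\sigma(p)\otimes I)\,(P_\eta\otimes E^*D+P_\xi\otimes I).
\]
So both summands have completely bounded norm at most $\rho$, and $\|\theta+\beta\|_{cb}\le\rho+\kappa\varepsilon_n$. Apply this construction with any $\rho'<\rho$ in place of $\rho$ and with $n$ large. The supremum in question is then at least $K(\rho')$, and $K$ is continuous.

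(ii) Let $\Gamma$ be a Hermitian conference matrix of order $k$, and let $c=c_k$. Then $P=\frac12(I+\Gamma/\sqrt{k-1})$ is a projection on $\H=\C^k$. Its diagonal entries are $1/2$, and its other entries have squared modulus $1/(4(k-1))$. Define isometries $V,W:\C^k\to\C^k\otimes\H$ by
\[
 Ve_t=\sqrt2\,\overline{P^\perp e_t}\otimes e_t,\qquad We_t=\sqrt2\,\overline{Pe_t}\otimes e_t ,
\]
where the bar denotes entrywise conjugation. Let $\Pi=I\otimes P$ and $u=k^{-1/2}(1,\dots,1)$. Comparing entries shows that
\[
 V^*\Pi V=W^*\Pi^\perp W=c^{-2}(I-uu^*).
\]
Hence the unit vectors $x=Vu$ and $y=Wu$ satisfy $\Pi x=0$ and $\Pi y=y$. The operator $N=cWV^*$ is a $k\times k$ matrix whose entries $N_{ij}$ are diagonal operators on $\H$. Moreover, $N'=N-cyx^*=cW(I-uu^*)V^*$ satisfies
\[
 N'x=0,\qquad N'^*y=0,\qquad\|N'\Pi\|\le1,\qquad\|\Pi^\perp N'\|\le1 .
\]
Parrott's theorem \cite{Parrott78} says that if one block row and one block column of a $2\times2$ operator matrix are contractions, then the remaining entry can be changed so that the whole matrix is a contraction. Applying it to $N':x^\perp\to y^\perp$, we obtain $Z'=\Pi Z'\Pi^\perp$ with $Z'x=0$, $Z'^*y=0$ and $\|Z'-N'\|\le1$. Put $Z=Z'+(1+c)yx^*$ and $L=Z-N=(Z'-N')+yx^*$. Then
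\[
 Z=\Pi Z\Pi^\perp,\qquad\|Z\|\ge1+c,\qquad\|L\|\le1 .
\]

Let $\A$ be the span of the identity and the linearly independent operators
\[
 F_{ij}=\begin{pmatrix}0&L_{ij}\oplus k^{-1}e_{ij}\\0&0\end{pmatrix}\qquad(1\le i,j\le k).
\]
All products $F_{ij}F_{lh}$ vanish, and $\|[F_{ij}]\|=1$. Define $\theta(1)=-\beta(1)=I$, $\theta(F_{ij})=\rho Z_{ij}$ and $\beta(F_{ij})=-\rho N_{ij}$. Since $Z_{ij}=PZ_{ij}P^\perp$, the map $\theta$ is a homomorphism, and $\|\theta^{(k)}\|\ge(1+c)\rho$. The values of $\beta$ are diagonal. Finally, $\theta+\beta$ is $\rho$ times the map that picks out a corner of each element of $\A$, so $\|\theta+\beta\|_{cb}\le\rho$.

(iii) The following is a variant of the example in \cite{RS18}. Let $\A=\C^2$ with the supremum norm, let $j=(1,-1)$ and let $C=\rho+\sqrt{1+\rho^2}$. Define $\theta(1)=-\beta(1)=I$ and
\[
 \theta(j)=\begin{pmatrix}0&C\\1/C&0\end{pmatrix},\qquad
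 \beta(j)=-\sqrt{1+\rho^2}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $\theta$ is a homomorphism with $\|\theta\|\ge C$, and
\[
 (\theta+\beta)(a_1,a_2)=\rho\,\frac{a_1-a_2}2\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
so $\|\theta+\beta\|_{cb}=\rho$. Theorem \ref{thm:main} (iii) shows that $\|\theta\|=C$.

(iv) Let $U$ be the bilateral shift on $\ell^2(\mathbb Z)$. Let $T$ agree with $U$ on the standard basis, except that $Te_{-1}=(1+2\rho)e_0$. Let $Je_i=e_i$ for $i\ge0$ and $Je_i=-e_i$ for $i<0$. Comparing entries gives
\[
 f(T)-(1+\rho)f(U)=-\rho Jf(U)J\qquad(f\in\C[z]).
\]
Take $\theta(f)=f(T)$ and $\beta(f)=-(1+\rho)f(U)$. Then $\|\theta+\beta\|_{cb}=\rho$ and $\|\theta\|=\|T\|=1+2\rho$.

For the last assertion, recall Kaplansky's observation that a noncommutative $C^*$-algebra contains an element $X\ne0$ with $X^2=0$; see \cite[2.12.21]{Dixmier77}. On the disk algebra, take $\theta(f)=f(0)I+tf'(0)X$ and $\beta=-\theta$, and let $t\to\infty$.
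\end{proof}

\end{document}
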